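\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Subspaces without minimal projections]{Projection constants of subspaces of finite codimension without minimal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 41A65, 46B04, 47A58}

\begin{abstract}
Let $\lambda_n$ be the maximal absolute projection constant in dimension $n$. We prove that, for every $n$, the projection constants of the subspaces of codimension $n$ of $C[0,1]$ which admit no minimal projection fill exactly the interval $[2,1+\lambda_n]$. This answers a question of Kania and Lewicki, including its endpoint case. The result holds over both scalar fields and also in $L_1[0,1]$. We show moreover that every real Banach space with the Daugavet property has a subspace of codimension $n$ with projection constant $1+\lambda_n$ and no minimal projection. Finally, we prove that a typical subspace of codimension $n$ of $C[0,1]$, in the sense of Baire category, admits no minimal projection.
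\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a closed subspace of a Banach space $X$ over $\K\in\{\mathbb{R},\mathbb{C}\}$. The infimum of the norms of all bounded linear projections of $X$ onto $Y$ is the \emph{relative projection constant} $\lambda(Y,X)$, and a projection realizing this infimum is called \emph{minimal}. Two basic problems of the subject (see \cite{cheneyprice}) are how large $\lambda(Y,X)$ can be and whether a minimal projection exists.

For a finite-dimensional subspace, existence follows from weak$^*$ compactness. The \emph{absolute projection constant} $\lambda(E)$ of a finite-dimensional space $E$ is the supremum of $\lambda(E,X)$ over all $X$ containing $E$ isometrically, and we put
$$\lambda_n=\max\{\lambda(E):\ \dim E=n\}.$$
This number depends on the field. Kadec and Snobar \cite{kadecsnobar} proved that $\lambda_n\le\sqrt n$, and K\"onig \cite{konig} that $\lambda_n/\sqrt n\to1$. Exact values are known only in special dimensions, see \cite{chalmerslewicki}, \cite{deregowska}.

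For a subspace of codimension $n$ the classical estimate is $\lambda(Y,X)\le 1+\sqrt n$ (see \cite{garlinggordon}), but a minimal projection may fail to exist. Kania and Lewicki \cite{kanialewicki} studied this phenomenon in spaces with the \emph{Daugavet property}, that is, spaces in which
\begin{equation}\label{daugavet}
\|I+T\|=1+\|T\|
\end{equation}
for every operator $T$ of rank one. The same equality then holds for all operators of finite rank \cite{kssw}. The standard examples are $C(K)$ for a compact Hausdorff space $K$ without isolated points and $L_1(\mu)$ for a non-atomic measure $\mu$. The following formula, in which $Y^\perp\subseteq X^*$ is the annihilator of $Y$, comes from \cite{kanialewicki}.

\begin{theorem}\label{duality}
If $X$ has the Daugavet property and $Y\subseteq X$ has finite codimension, then $\lambda(Y,X)=1+\lambda(Y^\perp,X^*)$.
\end{theorem}

In particular $2\le\lambda(Y,X)\le1+\lambda_n$ in codimension $n$. Using a special family of symmetric spaces, Kania and Lewicki constructed, for even $n$, subspaces of codimension $n$ of the real space $C[0,1]$ without minimal projections. Their projection constants range up to $1+\beta_n$, where $\beta_n\sim\sqrt{2n/\pi}$. In Section 6 of \cite{kanialewicki} they asked whether the gap between this and the general upper bound can be closed. They singled out the endpoint problem, in which the annihilator has to be extremal for $\lambda_n$ while no minimal projection exists. They also proposed to look for such examples in other Daugavet spaces, including general $C(K)$ and $L_1$ spaces.

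Our goal is to answer these questions. We do not need to know the extremal spaces, or even the value of $\lambda_n$. Trace duality, in the spirit of Chalmers and Metcalf \cite{chalmersmetcalf}, shows that a minimal projection would force certain prescribed functionals to attain their norms. We arrange the subspace so that these functionals do not attain their norms.

The paper is organized as follows. Section \ref{sectionkernel} reduces the problem to projections of finite rank. In Section \ref{sectionl1} we prepare subspaces of $L_1$ with the largest possible relative projection constant. In Section \ref{sectionvalues} we prove that, for every $n$, each number in $[2,1+\lambda_n]$ is the projection constant of a subspace of codimension $n$ without a minimal projection, both in $C(K)$ (Theorem \ref{thmck}) and in $L_1(\mu)$ (Theorem \ref{thml1}). In Section \ref{sectiondaugavet} we solve the endpoint problem in every real space with the Daugavet property (Theorem \ref{thmdaugavet}). In Section \ref{sectiontypical} we show that in $C[0,1]$ the absence of a minimal projection is typical (Theorem \ref{thmtypical}).

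Throughout, $n\ge1$ is fixed and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and $\delta_a$ for the point mass at $a$. A functional $e\in S_{X^*}$ is \emph{non-attaining} if $|e(x)|<1$ for all $x\in B_X$. By the theorem of James \cite{james}, such a functional exists on every non-reflexive Banach space.

\section{Projections of finite rank with a given kernel}
\label{sectionkernel}

Let $W\subseteq X^*$ be a subspace with a basis $w_1,\dots,w_n$ and let $Y=\bigcap_{i}\ker w_i$, so that $Y$ has codimension $n$ and $Y^\perp=W$. The projections onto $Y$ are exactly the operators $I-R$, where
\begin{equation}\label{formR}
Rx=\sum_{i=1}^n w_i(x)x_i,\qquad x_i\in X,\quad w_j(x_i)=\delta_{ij}.
\end{equation}
We denote the set of these operators $R$ by $\mathcal R(W)$. For each of them the adjoint $R^*f=\sum_i f(x_i)w_i$ is a projection of $X^*$ onto $W$. The next lemma, together with \eqref{daugavet}, gives Theorem \ref{duality}. We include its short proof.

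\begin{lemma}\label{lemlocal}
For every Banach space $X$ and every finite-dimensional $W\subseteq X^*$ we have $\inf\{\|R\|:R\in\mathcal R(W)\}=\lambda(W,X^*)$.
\end{lemma}

\begin{proof}
Clearly $\|R\|=\|R^*\|\ge\lambda(W,X^*)$. Conversely, let $Qf=\sum_i x_i^{**}(f)w_i$ be a projection of $X^*$ onto $W$, and let $F\subseteq X^{**}$ be the span of the $x_i^{**}$. Given $\varepsilon>0$, the principle of local reflexivity \cite{jrz} provides an operator $S:F\to X$ such that $\|S\|\le1+\varepsilon$ and $w(Sx^{**})=x^{**}(w)$ for all $w\in W$ and $x^{**}\in F$. The vectors $x_i=Sx_i^{**}$ define an operator $R\in\mathcal R(W)$. Since $Rx=S(Q^*x)$, we get $\|R\|\le(1+\varepsilon)\|Q\|$.
\end{proof}

We shall use this in the following form.

\begin{lemma}\label{lemreduction}
Let $X$ have the Daugavet property and let $W$, $Y$ be as above. Suppose that $\lambda(W,X^*)\le c$ and that $\|R\|>c$ for every $R\in\mathcal R(W)$. Then $\lambda(Y,X)=1+c$ and there is no minimal projection onto $Y$.
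\end{lemma}

\begin{proof}
By Lemma \ref{lemlocal} the infimum of $\|R\|$ over $\mathcal R(W)$ equals $c$, and by assumption it is not attained. By \eqref{daugavet} we have $\|I-R\|=1+\|R\|$.
\end{proof}

For $c=\lambda_n$ the first assumption is automatic. The strict inequality in the second will come from the next observation.

\begin{lemma}\label{lemstrict}
If $R:X\to X$ is a non-zero bounded operator of finite rank and $e\in S_{X^*}$ is non-attaining, then $\|R^*e\|<\|R\|$.
\end{lemma}

\begin{proof}
The closure of $R(B_X)$ is compact and is contained in $\|R\|B_X$. Hence $\|R^*e\|=|e(x)|$ for some $x$ with $\|x\|\le\|R\|$, and this number is smaller than $\|R\|$.
\end{proof}

\section{Subspaces of $L_1$ with the maximal projection constant}
\label{sectionl1}

By Theorem \ref{duality}, we need $n$-dimensional spaces of measures with relative projection constant $\lambda_n$. The link between extremal subspaces of $\ell_\infty$ and of $\ell_1$ goes back to K\"onig and Tomczak-Jaegermann \cite{konigtomczak}, and the attainment of the real constant $\lambda_n$ on finitely many coordinates is due to Basso \cite{basso}. We claim no novelty for these facts, but we prove them in the precise form needed later.

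Let $\mu$ be a Borel probability measure on a compact metric space $\Omega$, let $W\subseteq L_1(\mu)$ be $n$-dimensional, and let $s:\Omega\times\Omega\to\K$ be a Borel function with $|s|\le1$. We call $(\mu,W,s)$ a \emph{triple of trace} $c\geq 0$ if the operator
$$Tf(a)=\int s(a,b)f(b)\,d\mu(b)$$
maps $W$ into $W$ and $\tr(T|_W)=c$. The triple is \emph{finite} if $\mu$ has finite support. The operator $T$ plays the role of a Chalmers--Metcalf operator. It bounds from below an average over $\Omega$, which is more than a bound for the norm of a projection.

\begin{lemma}\label{lemtrace}
Let $(\mu,W,s)$ be a triple of trace $c$, let $w_1,\dots,w_n$ be a basis of $W$, and let $Qf=\sum_i\left(\int fg_i\,d\mu\right)w_i$, with $g_i\in L_\infty(\mu)$, be a projection onto $W$. Then
$$c\le\int\Big\|\sum_{i=1}^n g_i(a)w_i\Big\|_1\,d\mu(a)\le\|Q\|.$$
In particular $\lambda(W,L_1(\mu))\ge c$.
\end{lemma}

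\begin{proof}
The functions $g_i$ are biorthogonal to the $w_i$. Therefore
$$c=\sum_{i=1}^n\int g_i\,Tw_i\,d\mu=\iint s(a,b)\sum_{i=1}^n g_i(a)w_i(b)\,d\mu(b)\,d\mu(a),$$
and the first inequality follows from $|s|\le1$. The second holds because $\|Q\|$ is the essential supremum of $\|\sum_i g_i(a)w_i\|_1$.
\end{proof}

Now let $\nu$ be a finite Borel measure on a compact metric space, let $t\ge0$ be a unit vector of $L_2(\nu)$, and let $v=(v_1,\dots,v_n)$ be an orthonormal system in $L_2(\nu)$. Put
$$\Phi(\nu,t,v)=\iint t(a)t(b)\,|\langle v(a),v(b)\rangle|\,d\nu(a)\,d\nu(b),$$
where $\langle\cdot,\cdot\rangle$ is the standard inner product of $\K^n$. We use the known formula for the maximal projection constant (see \cite{chalmerslewicki}, and \cite{foucart} for both fields):
\begin{equation}\label{formula}
\lambda_n=\sup\{\Phi(\nu,t,v):\ \nu\text{ is the counting measure of a finite set}\},
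\end{equation}
where $t$ and $v$ range over all the choices just described.

\begin{lemma}\label{leminvariant}
Suppose that $v$ maximizes $\Phi(\nu,t,\cdot)$ among orthonormal systems of length $n$. Then there is a triple of trace $\Phi(\nu,t,v)$. It can be chosen finite if $\nu$ has finite support.
\end{lemma}

\begin{proof}
Let $s(a,b)=\sgn\langle v(a),v(b)\rangle$, where $\sgn z=z/|z|$ and $\sgn0=0$. Let $A$ be the self-adjoint operator on $L_2(\nu)$ with kernel $t(a)t(b)s(a,b)$. For every orthonormal system $g=(g_1,\dots,g_n)$ we have
$$\sum_{k=1}^n\langle Ag_k,g_k\rangle_{L_2(\nu)}=\iint t(a)t(b)s(a,b)\overline{\langle g(a),g(b)\rangle}\,d\nu\,d\nu\le\Phi(\nu,t,g),$$
with equality for $g=v$. Hence $v$ maximizes the left-hand side.

Let $E$ be the span of the $v_k$ and let $u\perp E$ be a unit vector. Replacing $v_k$ by $v_k\cos\theta+u\sin\theta$ and differentiating at $\theta=0$ gives $\operatorname{Re}\langle Av_k,u\rangle_{L_2(\nu)}=0$. Since $u$ is arbitrary, $A(E)\subseteq E$, and $\tr(A|_E)=\Phi(\nu,t,v)$.

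Put $d\mu=t^2\,d\nu$, define $J:E\to L_1(\mu)$ by $Jf=f/t$, and let $W=J(E)$. Then $TJ=JA$ on $E$, so $T(W)\subseteq W$. A function in $\ker J$ vanishes almost everywhere on $\{t>0\}$, so $A$ vanishes on $\ker J$. It follows that $\tr(T|_W)=\tr(A|_E)$.

If $\dim W<n$, we multiply $(\Omega,\mu)$ by $\{0,\dots,n\}$ with the uniform probability, and let $s$ ignore the new variable. We add to $W$ an $(n-\dim W)$-dimensional space of mean zero functions of the new variable. The operator $T$ vanishes on them, so the trace does not change.
\end{proof}

\begin{lemma}\label{lemextremal}
\leavevmode
\begin{enumerate}
\item For every $c<\lambda_n$ there is a finite triple of trace greater than $c$.
\item There is a triple of trace $\lambda_n$.
\item If $\K=\mathbb R$, there is a finite triple of trace $\lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a finite set the maximum over $v$ exists by compactness. Thus (1) follows from \eqref{formula} and Lemma \ref{leminvariant}.

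For (2), let $\Sigma=\{(t,v)\in[0,1]\times\K^n:\ t^2+\|v\|_2^2=1\}$. Call a positive measure $\sigma$ on $\Sigma$ \emph{admissible} if
$$\int t^2\,d\sigma=1\quad\text{and}\quad\int v_k\overline{v_l}\,d\sigma=\delta_{kl}.$$
Write $\Phi(\sigma)$ for the value of $\Phi$ on the coordinate functions. Admissible measures have mass $n+1$ and form a weak$^*$ compact set on which $\Phi$ is continuous.

Any $(\nu,t,v)$ as above gives an admissible measure with the same value of $\Phi$. Indeed, put $r=(t^2+\|v\|_2^2)^{1/2}$ and take the image of $r^2\,d\nu$ under the map $(t/r,v/r)$, defined on $\{r>0\}$. Consequently, if $\sigma$ is an admissible measure maximizing $\Phi$, then $\Phi(\sigma)\ge\lambda_n$ and the coordinate functions satisfy the assumption of Lemma \ref{leminvariant}. The resulting triple has trace at least $\lambda_n$, and by Lemma \ref{lemtrace} its trace cannot be larger.

For (3), it is enough to find a maximizer with finite support. Divide $\Sigma$ into $2^n$ Borel sets, on each of which $v$ stays in one closed orthant. If $C$ is one of them, then $\langle v,v'\rangle\ge0$ on $C\times C$. So the contribution of $C\times C$ to $\Phi(\sigma)$ equals $\|\int_C tv\,d\sigma\|_2^2$. By Carath\'eodory's theorem we can replace $\sigma|_C$ by a finitely supported positive measure on $C$ with the same integrals of the bounded functions
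$$t^2,\qquad v_kv_l,\qquad tv_k,\qquad t\int_{\Sigma\setminus C}t'|\langle v,v'\rangle|\,d\sigma(t',v').$$
This preserves both admissibility and the value of $\Phi$. We do this for the $2^n$ sets one after another.
\end{proof}

\section{The range of projection constants in $C(K)$ and $L_1$}
\label{sectionvalues}

We can now answer the question from \cite{kanialewicki}, which is the case $K=[0,1]$, $\K=\mathbb R$ of the following theorem. We identify $C(K)^*$ with the space of regular Borel measures on $K$.

\begin{theorem}\label{thmck}
Let $K$ be a compact Hausdorff space without isolated points. If $\K=\mathbb C$, assume also that $K$ is metrizable. For a real number $\Lambda$ the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda=\lambda(Y,C(K))$ for a subspace $Y$ of codimension $n$ which admits no minimal projection,
\item $\Lambda=\lambda(Y,C(K))$ for some subspace $Y$ of codimension $n$,
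\item $2\le\Lambda\le1+\lambda_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Obviously (1) implies (2), and (2) implies (3) by Theorem \ref{duality}. Assume (3) and put $c=\Lambda-1$.

Suppose first that $\K=\mathbb R$ or $c<\lambda_n$. By Lemmas \ref{lemtrace} and \ref{lemextremal}, some $\ell_1^N$ has an $n$-dimensional subspace with relative projection constant at least $c$. A coordinate subspace has constant $1$. The Grassmannian is connected, and $\lambda(\cdot,\ell_1^N)$ is continuous on it, because
$$\lambda(U(W),\ell_1^N)\le\|U\|\,\|U^{-1}\|\,\lambda(W,\ell_1^N)$$
for every invertible $U$. Hence there is an $n$-dimensional $W\subseteq\ell_1^N$ with $\lambda(W,\ell_1^N)=c$.

Choose non-empty open subsets of $K$ with pairwise disjoint closures $K_1,\dots,K_N$. Each $K_j$ is infinite, so $C(K_j)$ is not reflexive. By the theorem of James there is a non-attaining measure $e_j$ of norm one on $K_j$, and it remains non-attaining as a functional on $C(K)$. The span $Z$ of $e_1,\dots,e_N$ is isometric to $\ell_1^N$, with the $e_j$ as the unit vector basis. We regard $W$ as a subspace of $Z$.

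Write $de_j=\theta_j\,d|e_j|$ with $\theta_j$ Borel and unimodular. The map
$$f\mapsto\sum_{j=1}^N\Big(\int_{K_j}\overline{\theta_j}\,df\Big)e_j$$
is a projection of norm one from $C(K)^*$ onto $Z$, so $\lambda(W,C(K)^*)\le c$. On the other hand, if $R\in\mathcal R(W)$, then $R^*|_Z$ is a projection of $Z$ onto $W$. By Lemma \ref{lemstrict},
$$c\le\|R^*|_Z\|=\max_{1\le j\le N}\|R^*e_j\|<\|R\|.$$
Lemma \ref{lemreduction} gives (1).

It remains to treat $\K=\mathbb C$ and $c=\lambda_n$. Let $(\mu,W,s)$ be a triple of trace $\lambda_n$ on $\Omega$. The Cantor set $\Delta$ maps continuously onto $\Omega$, and $\mu$ is the image of a probability measure on $\Delta$. Pulling back $W$ and $s$, we may assume that $\Omega=\Delta$. Since $K$ is compact, metrizable and without isolated points, we may also assume that $\Delta\times\Delta\subseteq K$.

Let $e$ be a non-attaining measure of norm one on $\Delta$. Then each $\delta_a\otimes e$ is a non-attaining functional on $C(K)$. The map $f\mapsto(f\mu)\otimes e$ embeds $L_1(\mu)$ isometrically in $C(K)^*$, and we identify $W$ with its image. Let $R\in\mathcal R(W)$ be given by \eqref{formR}. The restriction of $R^*$ to $L_1(\mu)$ has the form considered in Lemma \ref{lemtrace}, with $g_i(a)=(\delta_a\otimes e)(x_i)$. Lemmas \ref{lemtrace} and \ref{lemstrict} yield
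$$\lambda_n\le\int\|R^*(\delta_a\otimes e)\|\,d\mu(a)<\|R\|,$$
and Lemma \ref{lemreduction} applies again.
\end{proof}

\begin{example}
Over the reals $\lambda_2=\frac43$ and $\lambda_3=\frac{1+\sqrt5}{2}$ (see \cite{chalmerslewicki}, \cite{deregowska}). So in the real space $C[0,1]$ the projection constants of subspaces without minimal projections fill $[2,\frac73]$ in codimension two and $[2,\frac{3+\sqrt5}2]$ in codimension three. For large $n$ the right endpoint is $(1+o(1))\sqrt n$.
\end{example}

\begin{remark}
In the real case every value in $[2,1+\lambda_n]$ is also taken by a subspace which does admit a minimal projection. In the first part of the proof take $e_j=\delta_{a_j}$ for distinct points $a_j$. Choose disjointly supported $h_j\in C(K)$ with $0\le h_j\le1=h_j(a_j)$. The map $f\mapsto\sum_jf(h_j)\delta_{a_j}$, followed by a minimal projection of $Z$ onto $W$, is the adjoint of an operator $R\in\mathcal R(W)$ of norm $c$.
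\end{remark}

For $L_1$ the annihilator lies in an injective space, and a simpler argument is available.

\begin{theorem}\label{thml1}
Let $\mu$ be a non-atomic probability measure. Over either field, the projection constants of the subspaces of codimension $n$ of $L_1(\mu)$ which admit no minimal projection fill exactly the interval $[2,1+\lambda_n]$.
\end{theorem}

\begin{proof}
By Theorem \ref{duality} no other values occur. Let $1\le c\le\lambda_n$. The Banach--Mazur compactum is connected, $\lambda(\cdot)$ is continuous on it and $\lambda(\ell_\infty^n)=1$. So there is an $n$-dimensional space $E$ with $\lambda(E)=c$. Since $L_\infty(\mu)$ is $1$-injective, every isometric copy of $E$ in $L_\infty(\mu)$ has relative projection constant $c$.

Partition the measure space into sets $A_1,A_2,\dots$ of positive measure, and choose a sequence $(\varphi_k)$ dense in $B_{E^*}$ with $0<\|\varphi_k\|<1$. For $u\in E$ put
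$$Ju=\sum_k\varphi_k(u)1_{A_k},\qquad r=\sum_k\|\varphi_k\|1_{A_k},\qquad J'u=\frac{Ju}{r}.$$
Both $J$ and $J'$ are isometric embeddings of $E$ in $L_\infty(\mu)$. Let $W=J(E)$ and $w_i=Ju_i$, where $u_1,\dots,u_n$ is a basis of $E$.

Let $R\in\mathcal R(W)$ be given by \eqref{formR}. Then $Qf=\sum_i\left(\int frx_i\,d\mu\right)J'u_i$ is a projection of $L_\infty(\mu)$ onto $J'(E)$. Hence
$$c\le\|Q\|=\max_{\varphi\in S_{E^*}}\Big\|r\sum_i\varphi(u_i)x_i\Big\|_1<\max_{\varphi\in S_{E^*}}\Big\|\sum_i\varphi(u_i)x_i\Big\|_1=\|R\|.$$
The inequality is strict because $r<1$ everywhere and the $x_i$ are linearly independent. Lemma \ref{lemreduction} finishes the proof.
\end{proof}

\section{The endpoint in an arbitrary Daugavet space}
\label{sectiondaugavet}

In a general Daugavet space we cannot choose non-attaining functionals with disjoint supports. At the endpoint one such functional is enough, since Lemma \ref{lemtrace} controls an average. We need to complete it to a basis of an isometric copy of $\ell_1^N$. The lemma which allows this is known from \cite{kssw}, and we give the proof for completeness.

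\begin{lemma}\label{lemorthogonal}
Let $X$ be a real Banach space with the Daugavet property and let $V\subseteq X^*$ be a non-zero finite-dimensional subspace. There is $g\in S_{X^*}$ such that $\|v+\alpha g\|=\|v\|+|\alpha|$ for all $v\in V$ and $\alpha\in\mathbb R$.
\end{lemma}

\begin{proof}
Let $(v_k)$ list a countable dense subset of $S_V$, each element appearing infinitely often. We construct decreasing non-empty weak$^*$ compact sets
$$D_k=\{g\in B_{X^*}:\ g(z_k)\ge1-\eta_k\},\qquad z_k\in S_X,\quad\eta_k>0,$$
starting with arbitrary $z_0$ and $\eta_0$.

Given $D_{k-1}$, let $\eta=\min\{\eta_{k-1},2^{-k}\}$. By \eqref{daugavet} there is $y\in S_X$ with $v_k(y)\ge0$ and $\|y+v_k(y)z_{k-1}\|>2-\eta/2$. Then $v_k(y)>1-\eta/2$ and $\|y+z_{k-1}\|>2-\eta$. Therefore
$$D_k=\{g\in B_{X^*}:\ g(y+z_{k-1})\ge2-\eta\}$$
is a set of the required form. If $g\in D_k$, then $g(z_{k-1})\ge1-\eta$ and $g(y)\ge1-\eta$. Thus $g\in D_{k-1}$ and $\|v_k+g\|\ge2-2^{1-k}$.

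Any $g\in\bigcap_kD_k$ satisfies $\|v+g\|=2$ for all $v\in S_V$. By the triangle inequality, $\|av+bg\|=a+b$ for all $a,b\ge0$. Replacing $v$ by $-v$ takes care of the signs.
\end{proof}

\begin{theorem}\label{thmdaugavet}
Let $X$ be a real Banach space with the Daugavet property. For every $n\ge1$ there is a subspace $Y\subseteq X$ of codimension $n$ such that $\lambda(Y,X)=1+\lambda_n$ and there is no minimal projection onto $Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemextremal} there is a triple $(\mu,W,s)$ of trace $\lambda_n$ on a set $\{1,\dots,N\}$. We may assume that all the masses $\mu_j=\mu(\{j\})$ are positive.

Repeated use of Lemma \ref{lemorthogonal} shows that $X^*$ contains $\ell_1$, so $X$ is not reflexive. Let $e_1\in S_{X^*}$ be non-attaining. By the same lemma there are $e_2,\dots,e_N\in S_{X^*}$ such that $e_1,\dots,e_N$ is isometrically equivalent to the unit vector basis of $\ell_1^N$. The map $f\mapsto\sum_j\mu_jf(j)e_j$ embeds $L_1(\mu)$ isometrically in $X^*$, and we identify $W$ with its image.

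Let $R\in\mathcal R(W)$ be given by \eqref{formR}. Lemma \ref{lemtrace}, applied to the restriction of $R^*$ with $g_i(j)=e_j(x_i)$, gives
$$\lambda_n\le\sum_{j=1}^N\mu_j\|R^*e_j\|.$$
Every norm on the right is at most $\|R\|$, and the first one is strictly smaller by Lemma \ref{lemstrict}. Hence $\|R\|>\lambda_n$, and Lemma \ref{lemreduction} applies.
\end{proof}

By Lemma \ref{lemlocal} and the triangle inequality, $\lambda(Y,X)\le1+\lambda_n$ for a subspace of codimension $n$ of any Banach space. So every real Daugavet space contains a subspace with the largest projection constant possible in its codimension.

\section{Typical subspaces of finite codimension in $C(K)$}
\label{sectiontypical}

The subspaces above were built from special functionals. We now show that in $C[0,1]$ it is the existence of a minimal projection that is exceptional.

\begin{theorem}\label{thmtypical}
Let $K$ be a compact metric space without isolated points. Over either field, the linearly independent tuples $(f_1,\dots,f_n)$ for which $\bigcap_j\ker f_j$ admits a minimal projection form a set of the first category in $(C(K)^*)^n$ with the norm topology.
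\end{theorem}

\begin{proof}
Equip $\K^n$ with the $\ell_1$ norm and denote its unit vectors by $u_1,\dots,u_n$. A linearly independent tuple $f$ defines a norm $|\xi|_f=\|\sum_i\xi_if_i\|$ on $\K^n$. We regard the functions $x_1,\dots,x_n$ from \eqref{formR}, with $w_i=f_i$, as one function $x\in C(K,\K^n)$. The condition in \eqref{formR} becomes $\int x\,df_j=u_j$ for all $j$, and $\|R\|=\max_{a\in K}|x(a)|_f$. By \eqref{daugavet}, a minimal projection exists exactly when some $x$ minimizes this maximum under these constraints. We call such an $x$ \emph{optimal} for $f$.

For a positive integer $k$ and $z\in C(K,\K^n)$, let $\mathcal A_{k,z}$ consist of the independent tuples $f$ with $\max_j\|f_j\|\le k$ which have an optimal $x$ with $\|x-z\|_\infty<\frac1{4k}$. Since $C(K,\K^n)$ is separable, it suffices to prove that each $\mathcal A_{k,z}$ is nowhere dense.

Fix any tuple $f$ and $\varepsilon>0$. Non-empty open subsets of $K$ are uncountable. So we can choose $2n$ distinct points $a_j,b_j$, none of which is an atom of any $f_i$, such that $\|z(a_j)-z(b_j)\|<\frac1{4k}$. The measures
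$$g_j=f_j+\frac\varepsilon2(\delta_{a_j}-\delta_{b_j})$$
are linearly independent and $\|g_j-f_j\|=\varepsilon$. We show that $g=(g_1,\dots,g_n)$ is not in the closure of $\mathcal A_{k,z}$.

Suppose that $h^m\in\mathcal A_{k,z}$ and $h^m\to g$. Let $x^m$ be the corresponding optimal functions and put $\rho_m=\max_a|x^m(a)|_{h^m}$. This is the norm of a non-zero projection, so $\rho_m\ge1$. The vectors
$$d_j^m=\frac{x^m(a_j)-x^m(b_j)}2+\frac{u_j}{2k}$$
have norm less than $\frac3{8k}+\frac1{2k}<\frac1k$. Hence $|d_j^m|_{h^m}\le1\le\rho_m$.

For large $m$ the balls of radius $1/m$ around the $2n$ points are disjoint. On these balls we replace $x^m$ by continuous pointwise convex combinations of $x^m$ and the constants $\pm d_j^m$. This gives $y^m\in C(K,\K^n)$ which equals $x^m$ outside the balls and satisfies
$$y^m(a_j)=d_j^m,\qquad y^m(b_j)=-d_j^m,\qquad\max_a|y^m(a)|_{h^m}\le\rho_m.$$
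The functions $x^m$ and $y^m$ are uniformly bounded, and the $|f_j|$-measure of the balls tends to $0$. Therefore
$$\int y^m\,dh_j^m=u_j+\int(y^m-x^m)\,dg_j+o(1)=\Big(1+\frac{\varepsilon}{2k}\Big)u_j+o(1).$$

Let $M_m$ be the matrix with columns $\int y^m\,dh_j^m$. For large $m$ it is invertible, and $M_m^{-1}y^m$ satisfies the constraints for $h^m$. The norms $|\cdot|_{h^m}$ converge to the norm $|\cdot|_g$, so the operator norm of $M_m^{-1}$ with respect to $|\cdot|_{h^m}$ tends to $(1+\frac\varepsilon{2k})^{-1}<1$. Thus $\max_a|M_m^{-1}y^m(a)|_{h^m}<\rho_m$ for large $m$, which contradicts the optimality of $x^m$.
\end{proof}

The last proof relies on changing a function near a point without increasing its norm. We do not know whether Theorem \ref{thmtypical} holds for $n\ge2$ in every separable space with the Daugavet property.

\end{document}
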